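\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{How slow is Lloyd's method on the line?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ data points on the real line, Lloyd's $k$-means method is known to stop after $O(n)$ iterations if $k\le4$, and no superlinear example has been available for any $k$. It is shown that linearity fails from $k=5$ on. For weighted data, the worst case has exact order $n^{3/2}$ when $k=5$, and its growth exponent in $n$ tends to $2$, the largest value possible, as $k\to\infty$. For distinct points of equal weight, $kn/12$ iterations can occur whenever $2\le k\le n/3$, which raises the classical lower bound from $\Omega(n)$ to $\Omega(n^2)$. The examples are found by solving the optimality conditions for constrained finite approximations with the measure as the unknown.
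\end{abstract}

\noindent{\bf Keywords.} Lloyd's method, $k$-means, best finite approximation, quantization, worst-case complexity, monotone dynamics.

\noindent{\bf MSC2020.} 68Q25, 62H30, 60E15, 37C65.

\section{Introduction}

Given a probability measure $\mu$, a best approximation by $k$ atoms is easy to find if either the positions or the weights of the atoms are prescribed, at least on the real line. {\em Lloyd's method} \cite{Ll} solves these two constrained problems in alternation, relative to the $L^2$-Kantorovich distance. When $\mu$ is carried by $n$ data points, this is the familiar $k$-means algorithm.

The problem of how many iterations the method may need was posed by Dasgupta \cite{Da}. In dimension two and higher the answer is exponential in $n$, by work of Arthur and Vassilvitskii \cite{AV} and Vattani \cite{Va}. Much less is known on the line. There, Dasgupta obtained a lower bound $\Omega(n)$, as well as an upper bound $O(n)$ for $k\le4$. Har-Peled and Sadri \cite{HS} gave a linear example with two centres and an upper bound $O(n\Delta^2)$, where $\Delta$ is the ratio of the largest to the smallest distance between data points; see also \cite{BLSS}. The linear lower bound appears never to have been improved, and Manthey and van Rhijn \cite{MR} point out that all known non-trivial lower bounds require dimension at least two. Thus it has remained open whether the method is linear on the line beyond four centres and, if not, how fast its running time can grow with $n$.

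This article answers both questions. Let $L_k(n)$ be the worst-case number of iterations for $n$ weighted points on the line, and $L_k^{\sf u}(n)$ the same quantity for distinct points of equal weight. The main results are Theorems \ref{thmU}, \ref{thm5}, and \ref{thmW}. They assert, respectively, that
$$
L_k^{\sf u}(n)\ge\frac{kn}{12}\quad(2\le k\le n/3),\qquad
L_5(n)=\Theta(n^{3/2}),
$$
and that, for every $b\in\N$,
$$
L_k(n)\ge n^{2-2^{1-b}-o(1)}\quad(k\ge4b+3).
$$
The exponent $2$ cannot be exceeded for any fixed $k$. A short proof of this is included to make the sharpness self-contained; the contribution of the article lies in the lower bounds and in the exact order for $k=5$.

The upper bound in Section \ref{secS} uses an idea of Berger and Xu \cite{BX}. They describe best approximations, given positions or given weights, by monotone conditions that link each atom to its neighbours only. They then combine these conditions into a recursion that can be solved from one end, and so identify the best approximations of Benford's Law. In \cite{BX} the measure is given and the approximation is sought. In the lower bounds here, by contrast, a long itinerary of approximations is prescribed, and the same conditions are solved for the measure.

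Several other ideas are borrowed. The bottleneck in Section \ref{secU} is a two-centre example of the kind in \cite{Da,HS}, and nested gadgets that restart one another appear in \cite{Va}. The itineraries in Section \ref{secW} are modelled on long monotone paths in line arrangements. For these, the exponent $3/2$ goes back to Sharir, and $2-o(1)$ is due to Balogh et al.\ \cite{BRSSS}; see \cite{Du} for arrangements with few directions. Counting sign changes, as in the upper bounds below, is a classical device for parabolic equations and tridiagonal systems \cite{Ma,Sm}. No result from these works is needed in the proofs.

Section \ref{sec2} fixes notation. Sections \ref{secU} and \ref{secW} treat equal and arbitrary weights, respectively, and Section \ref{secS} shows that the limiting exponent is exact. Section \ref{secC} lists what remains open.

\section{Lloyd's method}\label{sec2}

Throughout, $\mu=\sum_{i=1}^nw_i\delta_{a_i}$ with $a_1<\ldots<a_n$ and all $w_i>0$. The total mass plays no role. Put $a_0=-\infty$, $a_{n+1}=+\infty$, and
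$$
M(l,r)=\frac{\sum_{l<i\le r}w_ia_i}{\sum_{l<i\le r}w_i}\quad\forall\ 0\le l<r\le n\,.
$$
Note that $M$ is non-decreasing in both arguments, and $a_{l+1}\le M(l,r)\le a_r$.

Given {\em centres} $x_1<\ldots<x_k$, one iteration first computes the {\em cuts} $p_0=0$, $p_k=n$, and
\begin{equation}\label{cut}
p_j=\#\bigl\{1\le i\le n:\ a_i\le\tfrac12(x_j+x_{j+1})\bigr\}\quad\forall j=1,\ldots,k-1\,.
\end{equation}
The $j$-th {\em cluster} is $\{a_i:p_{j-1}<i\le p_j\}$. As in \cite{Va}, centres with empty clusters are deleted. Every other centre is then replaced by
\begin{equation}\label{cen}
x_j=M(p_{j-1},p_j)\,.
\end{equation}
In the terminology of \cite{BX}, (\ref{cut}) yields a best $d_2$-approximation given the positions, and (\ref{cen}) yields one given the weights.

The {\em length} of a run is the number of iterations in which some centre moves. Let $L_k(n)$ be the largest length over all $\mu$ with at most $n$ atoms and all choices of at most $k$ initial centres. Define $L_k^{\sf u}(n)$ in the same way, with all $w_i$ equal.

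\begin{rem}
No tie in (\ref{cut}) and no empty cluster occurs in any example below, so the lower bounds do not depend on these conventions. For the same reason, the weights may be perturbed to rational numbers, and hence taken to be integers. Thus $L_k(n)$ is the relevant quantity for data with $n$ distinct values and arbitrary multiplicities. The number of centres in an example can always be increased by adding remote atoms, each with a centre of its own.
\end{rem}

\section{Equal weights}\label{secU}

The example in this section is a queue of centres that pass a bottleneck one at a time. Its points are chosen so that (\ref{cut}) holds with near equality wherever a move is intended.

\begin{theorem}\label{thmU}
Let $2\le k\le n/3$. Then $L_k^{\sf u}(n)\ge kn/12$. In particular, Lloyd's method can take $\Omega(n^2)$ iterations on $n$ distinct points of the line.
\end{theorem}

\begin{proof}
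Let $R=\lfloor k/2\rfloor$, $\nu=n-3R+1\ge n/2$, and $g=R+1$. The data consist of consecutive {\em blocks} $B_1,\ldots,B_{3R}$, where $B_i=\{s_i\}$ for $i\ne g$, and $B_g=\{y_1,\ldots,y_\nu\}$. Write $\sigma_i$ for the mean of $B_i$, and $\pi_i$ for the mean of $B_i\cup B_{i+1}$. For $0\le t\le\nu$, let $c_t^-$ and $c_t^+$ be the means of
$$
C_t^-=\{s_{g-1},y_1,\ldots,y_t\}\quad\mbox{and}\quad C_t^+=\{y_{t+1},\ldots,y_\nu,s_{g+1}\}\,.
$$
With a parameter $\eta\ge0$, require that
\begin{align}
\tfrac12(c_t^-+c_t^+)&=y_{t+1}+\eta &&\forall\ 0\le t<\nu\,,\label{U1}\\
\tfrac12(\sigma_{i-1}+\pi_i)&=s_i+\eta &&\forall\ 1<i<3R,\ i\ne g\,.\label{U2}
\end{align}
To solve these equations, start from $c_0^-=s_{g-1}=0$ and $c_0^+=2$. Given $c_t^\pm$, equation (\ref{U1}) determines $y_{t+1}$, and then
$$
c_{t+1}^-=\frac{(t+1)c_t^-+y_{t+1}}{t+2}\,,\qquad
c_{t+1}^+=\frac{(\nu-t+1)c_t^+-y_{t+1}}{\nu-t}\,.
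$$
With $s_{g+1}:=c_\nu^+$, the numbers $c_t^\pm$ are indeed the means of $C_t^\pm$. Next, (\ref{U2}) determines $s_{i+1}$ for $i=g+1,g+2,\ldots$, and $s_{i-1}$ for $i=g-1,g-2,\ldots$. All points depend continuously on $\eta$.

Assume first that $\eta=0$. By induction, $c_t^-<y_{t+1}<c_t^+$, and both $(c_t^-)$ and $(c_t^+)$ increase strictly. Hence $s_{g-1}<y_1<\ldots<y_\nu<s_{g+1}$. Moreover, $s_{i+1}-s_i=2(s_i-\sigma_{i-1})>0$ for $i>g$, and $s_i-s_{i-1}=\pi_i-s_i>0$ for $i<g$. So the points are distinct and in the intended order.

Call a cluster a {\em single} if it is one block, and a {\em double} if it is the union of two consecutive blocks. Call a partition {\em admissible} if it consists of singles and doubles, except possibly for two clusters $C_t^-,C_t^+$ with $0<t<\nu$. In an admissible partition, consider a cut between $B_{i-1}$ and $B_i$, and let $m$ be the midpoint of the two adjacent means. The left mean lies in $[\pi_{i-2},\sigma_{i-1}]$ and equals $\sigma_{i-1}$ only for a single. The right mean lies in $[\sigma_i,\pi_i]$ and equals $\pi_i$ only for a double. (For $i=2$ the left cluster, and for $i=3R$ the right cluster, is a single.) By (\ref{U1}) with $t=0$ and (\ref{U2}), therefore,
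\begin{equation}\label{U3}
m<\min B_i\quad\mbox{unless the cut separates a single from a following double.}
\end{equation}
Furthermore,
\begin{equation}\label{U4}
m>\max B_{i-1}\,.
\end{equation}
This is clear for $i=2$. For $i=g+1$ it follows from $2m\ge c_\nu^-+c_\nu^+>2y_\nu$. In all other cases, $2m\ge\pi_{i-2}+\sigma_i>\sigma_{i-2}+\pi_{i-1}=2s_{i-1}$.

Now fix $\eta>0$ so small that the order of the points, (\ref{U3}), and (\ref{U4}) persist, and that $\eta$ is less than every gap between points. By (\ref{U1})--(\ref{U4}), an iteration acts on an admissible partition as follows. Every single that is followed by a double takes over the first point of that double. A cut inside $B_g$ advances by one point. All other cuts stay. Thus a single and a following double trade places, which takes $\nu$ iterations if the double begins with $B_g$, and one iteration otherwise. Each cluster is involved in at most one such trade at a time, so admissibility is preserved.

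Start from the means of $R$ singles followed by $R$ doubles. Cuts only move to the right, and the run continues until all doubles precede all singles. For $j\le R$, the $j$-th cut therefore travels from the end of $B_j$ to the end of $B_{2j}$, and $\lceil R/2\rceil$ of these cuts pass through $B_g$. Each passage takes $\nu$ iterations, and no two passages overlap. The length of the run is at least $\nu\lceil R/2\rceil\ge kn/12$.
\end{proof}

\begin{rem}
If all cuts move in the same direction throughout a run, then its length is $O(kn)$. Theorem \ref{thmU} is sharp for such runs. To beat the linear bound with $k$ fixed, cuts must move in opposite directions simultaneously, and some must turn around many times.
\end{rem}

\section{Arbitrary weights}\label{secW}

\subsection{Prescribing an itinerary}

Let $\Xi=\{\xi_0<\ldots<\xi_k\}\subset\R$ and $\alpha_j=(\xi_j-\xi_{j-1})^{-1}$. Call $\xi_0,\xi_k$ the {\em ends}, and the other points the {\em sites} of $\Xi$. For $U=(U_0,\ldots,U_k)$ define the {\em fields}
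$$
h_j(U)=\frac{\alpha_j(U_{j-1}+U_j)+\alpha_{j+1}(U_j+U_{j+1})}{2(\alpha_j+\alpha_{j+1})}\quad\forall j=1,\ldots,k-1\,.
$$
Identify a function on $\R$ with the vector of its values on $\Xi$. Each $h_j$ is a weighted average. It satisfies $h_j(\lambda)=\lambda(\xi_j)$ if $\lambda$ is affine, and $h_j(\varphi)<\varphi(\xi_j)$ if $\varphi$ is strictly concave. The following lemma solves (\ref{cut}) and (\ref{cen}) for the measure.

\begin{lem}\label{lemR}
Let $U(0),\ldots,U(T)$ vanish at both ends, and let $U(t+1)\ne U(t)$ for all $t<T$. Assume that, for all $0<j<k$ and $s,t<T$,
\begin{equation}\label{mono}
U_j(s+1)<U_j(t+1)\enspace\Longrightarrow\enspace h_j\bigl(U(s)\bigr)<h_j\bigl(U(t)\bigr)\,.
\end{equation}
If $U_j(1),\ldots,U_j(T)$ comprise $V_j$ distinct numbers, then
$$
L_k(1+V_1+\ldots+V_{k-1})\ge T-1\,.
$$
\end{lem}

\begin{proof}
For $j=1,\ldots,k$, place an atom of weight $1/\alpha_j$ at $2j$. For $0<j<k$, let $v_1<\ldots<v_{V_j}$ be the numbers $U_j(t)$ with $t\ge1$. Within $O(\varepsilon)$ of $2j+1$, place $V_j-1$ light atoms, the $i$-th from the left having weight $\varepsilon(v_{i+1}-v_i)$. Let $U_j=v_i$ stand for the cut that has exactly $i-1$ of these atoms to its left.

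In the partition encoded by $U$, the mean of the $j$-th cluster is
\begin{equation}\label{first}
2j+\varepsilon\alpha_j(U_{j-1}+U_j-\beta_j)+O(\varepsilon^2)\,,
\end{equation}
where $\beta_j=\max_{t\ge1}U_{j-1}(t)+\min_{t\ge1}U_j(t)$. Hence the $j$-th midpoint is $2j+1+\varepsilon f_j(h_j(U))+O(\varepsilon^2)$, with an increasing affine function $f_j$ that depends neither on $\varepsilon$ nor on the precise positions of the light atoms.

By (\ref{mono}), some number $\vartheta_i$ strictly separates the fields $h_j(U(t))$ with $U_j(t+1)\le v_i$ from those with $U_j(t+1)\ge v_{i+1}$. The $\vartheta_i$ increase with $i$. Put the $i$-th light atom at $2j+1+\varepsilon f_j(\vartheta_i)$. As initial centres take (\ref{first}) with $U=U(0)$ and no error term. For small $\varepsilon>0$, induction shows that iteration $t$ produces the partition $U(t)$, for $t=1,\ldots,T$. If $t<T$, then a centre moves in iteration $t$, because $U(t+1)\ne U(t)$. The number of atoms is $k+\sum_j(V_j-1)=1+\sum_jV_j$.
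\end{proof}

\subsection{Five centres}

\begin{theorem}\label{thm5}
If $k\le4$ then $L_k(n)=O(n)$, whereas $L_5(n)=\Theta(n^{3/2})$.
\end{theorem}

\begin{proof}
{\em Lower bound.} Let $m\ge2$, $g=2m+2$, $B=10m^2$, and choose $\Xi$ with $(\alpha_1,\ldots,\alpha_5)=(B,1,1,1,B)$. Up to positive factors, the four fields are
\begin{gather*}
H_1=(B+1)U_1+U_2\,,\qquad H_2=U_1+2U_2+U_3\,,\\
H_3=U_2+2U_3+U_4\,,\qquad H_4=U_3+(B+1)U_4\,.
\end{gather*}
For $0\le i,j<m$ and $0\le\tau\le m$, consider the following states.
$$
\begin{array}{l|llll}
&U_1&U_2&U_3&U_4\\\hline
S(i,j,\tau)&2i+Bj&gi+\tau&-Bj-\tau&-gi-Bj\\
S'(i,j),\ i<m-1&2i+1+Bj&g(i+1)&-Bj-m&-gi-1-Bj\\
S'(m-1,j)&2m-1+Bj&gm&-Bj-m&2-B(j+1)\\
S''(j)&2m+Bj&gm&-B(j+1)&1-B(j+1)
\end{array}
$$
For each $j=0,\ldots,m-1$ in turn, list $S(i,j,0),\ldots,S(i,j,m),S'(i,j)$ for $i=0,\ldots,m-1$, followed by $S''(j)$. It remains to check (\ref{mono}).

Along this list, $U_1$ is non-decreasing and $U_4$ is non-increasing. In a step from $S(i,j,\tau)$ to $S(i,j,\tau+1)$, $H_1$ rises and $H_4$ falls by $1$. In every other step, $U_1$ and $U_4$ change by at least $1$, while $U_2$ drops by at most $gm\le B$ and $U_3$ rises by at most $m$. So $H_1$ increases and $H_4$ decreases strictly, which gives (\ref{mono}) for $j=1,4$. The other two fields, and the values in the next state, are as follows.
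$$
\begin{array}{l|ll}
&H_2&\mbox{next }U_2\\\hline
S(i,j,\tau),\ \tau<m&(2g+2)i+\tau&gi+\tau+1\\
S(i,j,m)&(2g+2)i+m&g(i+1)\\
S'(i,j)&(2g+2)i+2g+1-m&g(i+1)\\
S''(j)&2m(g+1)-B<0&0
\end{array}
$$
$$
\begin{array}{l|ll}
&H_3&\mbox{next }U_3\\\hline
S(i,j,\tau)&-3Bj-\tau&-Bj-\min\{\tau+1,m\}\\
S'(i,j),\ i<m-1&-3Bj+1&-Bj\\
S'(m-1,j)&-3B(j+1)+2B+2m^2+2&-B(j+1)\\
S''(j)&-3B(j+1)+gm+1&-B(j+1)
\end{array}
$$
The next $U_2$ equals $g(i+1)$ precisely when $(2g+2)i+m\le H_2<(2g+2)(i+1)$. The next $U_3$ equals $-Bj$ precisely when $-3Bj<H_3<-3B(j-1)-m$. Thus both are non-decreasing functions of the respective field, as required.

The list has more than $m^3+2$ entries. Also $V_1,V_4\le m(2m+1)$ and $V_2,V_3\le m(m+1)+1$. Lemma \ref{lemR} yields $L_5(9m^2)\ge m^3$.

{\em Upper bounds.} There are at most four deletions, so it suffices to bound a stretch of iterations without any. Let $p(t)$ be the vector of the $k-1$ inner cuts, and $v(t)=p(t+1)-p(t)$. The {\em word} of a vector is the sequence of signs of its non-zero entries, with consecutive repetitions merged.

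By monotonicity, a centre can move in a given direction only if an adjacent cut has just done so, and vice versa. Tracing an alternating sequence of moves back through these two half-steps shows that the word of $v(t+1)$ is a subsequence of the word of $v(t)$. Hence the word changes at most four times, and it may be assumed constant.

The first and the last inner cut are then monotone, and together they move in at most $2n$ steps. If the word has one letter, then all cuts are monotone, and there are at most $4n$ steps. If it has at least two letters, then a step that moves neither the first nor the last inner cut is possible only for $k=5$ and a word of exactly two letters. This settles $k\le4$. For $k=5$ assume that the word is $+-$; the other case follows by reversing all inequalities. Call $s$ {\em critical} if $v(s)$ has signs $(0,+,-,0)$.

For critical $s$ let $Q_s=\{(A,A'):A\le p_2(s),\ A'\ge p_3(s)\}$. Then $(p_2,p_3)$ never returns to $Q_s$. Indeed, it is outside $Q_s$ at time $s+1$. Suppose it is outside at time $t>s$ and inside at time $t+1$. Recall that $p_1(t)\ge p_1(s)$ and $p_4(t)\le p_4(s)$.
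\begin{itemize}
\item If $p_2(t)>p_2(s)$ and $p_3(t)\ge p_3(s)$, then $p_2(t+1)\ge p_2(s+1)>p_2(s)$.
\item If $p_2(t)\le p_2(s)$ and $p_3(t)<p_3(s)$, then $p_3(t+1)\le p_3(s+1)<p_3(s)$.
\item If $p_2(t)>p_2(s)$ and $p_3(t)<p_3(s)$, then $v_2(t)<0<v_3(t)$.
\end{itemize}
Each case is contradictory.

The critical times form at most $2n+1$ maximal intervals $I$. To each $I$ assign the $(\#I)^2$ points $(p_2(t),p_3(t'))$ with $t,t'\in I$. They all lie in $Q_{\max I}$. None of them lies in $Q_s$ for a critical $s<\min I$, since otherwise $(p_2,p_3)$ would lie in $Q_s$ at time $\min I$. The assigned sets are therefore disjoint, and $\sum_I(\#I)^2\le(n+1)^2$. By the Cauchy--Schwarz inequality, there are at most $(n+1)\sqrt{2n+1}$ critical times.
\end{proof}

\subsection{Many centres}

To approach the exponent $2$, a long itinerary will be repeated many times, each time translated by another affine function. The translates can share most of their atoms, because many affine functions may take only a few values at each site.

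From now on $\Xi=-\Xi$ and $k\ge3$. A {\em rule} is a non-decreasing function $G:\R\to\R$ with finite range. Given a rule $G_j$ for each site, and values at the ends for each time, let
$$
U_j(t+1)=G_j\bigl(h_j(U(t))\bigr)\quad\forall j=1,\ldots,k-1\,.
$$
Note that (\ref{mono}) then holds automatically. With $\theta(\Xi)=(\xi_1-\xi_0)/(\xi_2-\xi_0)$,
\begin{equation}\label{h1}
h_1(U)=\tfrac12\bigl(U_1+\theta U_2+(1-\theta)U_0\bigr)\,,
\end{equation}
and symmetrically for $h_{k-1}$. Put $K(\Xi)=5/(1-\theta(\Xi))$.

A $(V,D,T)$-{\em clock} on $\Xi$, with $V,D,T\in\N$, consists of rules with at most $V$ values each, all in $[-1,1]$, and a state $U^*\in[-1,1]^{k-1}$ of the sites, with the following two properties.
\begin{enumerate}
\item[(C1)] If the sites start anywhere in $[-1,1]^{k-1}$, and if $U_0\le-K(\Xi)$, $U_k\ge K(\Xi)$ during the first $t\ge D$ steps, then the state at time $t$ is $U^*$.
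\item[(C2)] If the sites start at $U^*$ and both ends vanish, then on $\{0,\ldots,T\}$ the sequence $U_1(t)$ is non-decreasing and $U_{k-1}(t)$ is non-increasing, and both change in the last step.
\end{enumerate}
By (C1), $U^*$ stays fixed while the ends satisfy the inequalities there. In (C2) the state changes in every step, since a fixed state would persist. So by Lemma \ref{lemR},
\begin{equation}\label{clock}
L_k(kV)\ge T-1\quad\mbox{whenever a $(V,D,T)$-clock on $\Xi$ exists.}
\end{equation}
For $k=3$ there always is a $(2,1,1)$-clock, namely $G_1=-\one_{]-\infty,-1[}$, $G_2=\one_{]1,+\infty[}$, $U^*=(-1,1)$. This is immediate from (\ref{h1}).

\begin{lem}\label{lemE}
Let $\Xi$ have ends $\pm z$, let $\Xi'=\Xi\cup\{\pm z'\}$ with $z'>z$, and let $\Lambda\ge1$, $R\ge2$. Assume that the affine functions $\lambda_1,\ldots,\lambda_N$ satisfy $|\lambda_i|\le R$ on $\Xi$, and that:
\begin{enumerate}
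\item[{\rm(i)}] for $i\ge2$, the numbers $\Delta_i^-=\lambda_i(-z)-\lambda_{i-1}(-z)$ and $\Delta_i^+=\lambda_{i-1}(z)-\lambda_i(z)$ obey $1\le\Delta_i^\pm\le\Lambda\Delta_i^\mp$;
\item[{\rm(ii)}] for every site, $Z_j=\{\lambda_i(\xi_j):1\le i\le N\}$ has at most $S$ elements, at mutual distances at least $1$;
\item[{\rm(iii)}] either $N=1$, or $z'-z$ is sufficiently small, in terms of $\Xi$ and $\Lambda$ only.
\end{enumerate}
Then every $(V,D,T)$-clock on $\Xi$ gives rise to a $(V',D',T')$-clock on $\Xi'$ with
$$
V'\le SV+CN(D+\log R)\,,\quad D'\le C(D+\log R)\,,\quad T'\ge NT\,,
$$
where $C$ depends only on $\Xi$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\varphi(\xi)=1+z^2-\xi^2$ and $\Phi=1+z^2$, so that $1\le\varphi\le\Phi$ on $\Xi$. Choose $0<q<1$ with $h_j(\varphi)\le q^3\varphi(\xi_j)$ at all sites of $\Xi$, and put
$$
K=\max\Bigl\{K(\Xi),\frac1{q-q^2}\Bigr\}\,,\qquad\omega=2\Lambda\Phi Kq^{-D-2}\,.
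$$
Multiply all $\lambda_i$ by $2\omega/(1-q)$, keeping the notation. The numbers $\Delta_i^\pm$ and the gaps in $Z_j$ are now at least $2\omega/(1-q)$. Also $|\lambda_i|\le R_1:=2\omega R/(1-q)$, where $\log R_1=O(D+\log R)$. The smallness required in (iii) is
\begin{equation}\label{small}
\theta':=\theta(\Xi')<\frac{1-q}{4\Lambda\Phi}\,.
\end{equation}

{\em Step 1: Rules at the old sites.} Let $e_0$ be the least integer with $\omega q^{-e_0}\ge2R_1$. Given $h\in\R$, let $\zeta$ be the nearest element of $Z_j$, the smaller one in case of a tie. Define
$$
\widetilde G_j(h)=\begin{cases}
\zeta+G_j(h-\zeta)&\mbox{if }|h-\zeta|<\omega\,,\\
\zeta+\mbox{\rm sign}(h-\zeta)\,\omega q^{-e}&\mbox{otherwise}\,,
\end{cases}
$$
where $e\le e_0$ is the largest integer with $\omega q^{-e}\le|h-\zeta|$. The interval of all $h$ sharing the same $\zeta$ is mapped monotonically into itself. So $\widetilde G_j$ is a rule. It has at most $\#Z_j\,(V+2e_0+2)$ values, all of modulus at most $R_2:=3R_1/q$. Moreover,
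\begin{equation}\label{near}
|\widetilde G_j(h)-v|\le q^{-1}|h-v|+1\quad\forall\ h\in\R,\ v\in Z_j\,.
\end{equation}
This is clear if $v=\zeta$. It is also clear if $|h-\zeta|>2R_1$, for then $\widetilde G_j(h)$ lies between $v$ and $h$. Otherwise $|h-v|\ge\max\{|h-\zeta|,\omega/(1-q)\}$. In both cases of the definition this gives $|\widetilde G_j(h)-h|\le(1-q)|h-v|+1$, and (\ref{near}) follows from $2-q\le q^{-1}$.

Since $h_j(U)-\lambda_i(\xi_j)=h_j(U-\lambda_i)$, the new rules have two properties.
\begin{enumerate}
\item[(a)] If $|U-\lambda_i|<\omega$ on $\Xi$, then in the next step $U-\lambda_i$ is updated by the old rules $G_j$.
\item[(b)] If $|U-\lambda_i|\le E\varphi$ on $\Xi$ with $E\ge K$, then after the next step $|U-\lambda_i|\le q^2E\varphi+1\le qE\varphi$ at all sites of $\Xi$.
\end{enumerate}

{\em Step 2: A schedule for $\pm z$.} Prescribe the values $U^-$ at $-z$ and $U^+$ at $z$ as follows. At time $0$, let $U^\pm=\lambda_1(\pm z)\pm K$, with the old sites in state $\lambda_1+U^*$. Then carry out $N$ {\em rounds}. Round $i$ consists of $T+1$ consecutive times at which $U^\pm=\lambda_i(\pm z)$. Round $1$ begins at time $1$. For $i\ge2$, count time $\tau$ from the last time of round $i-1$, and insert the {\em approach}
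$$
U^\pm=\lambda_i(\pm z)\pm\Delta_i^\pm q^\tau\quad\forall\ \tau=0,\ldots,\tau_i\,.
$$
Here $\tau_i$ is the largest integer with $\Delta_iq^{\tau_i}\ge K$, where $\Delta_i=\min\{\Delta_i^-,\Delta_i^+\}$. Thus $D+2\le\tau_i=O(\log R_1)$. Round $i$ begins at $\tau=\tau_i+1$. After round $N$, add one final time with $U^\pm=\lambda_N(\pm z)\mp1$, and call it $T'$. Clearly $T'\ge NT$, the sequence $U^-$ is non-decreasing, and $U^+$ is non-increasing.

Each round $i$ begins with the old sites in state $\lambda_i+U^*$, so that by (a) it is a translate of the trajectory in (C2). For $i=1$ this follows from (a) and (C1). Assume it holds for round $i-1$, and let $E(\tau)=2\Lambda\Delta_iq^\tau$. At $\tau=0$, $|U-\lambda_i|\le1+\Lambda\Delta_i\le E(0)$ on $\Xi$. By (b) and induction on $\tau$,
\begin{equation}\label{track}
|U-\lambda_i|\le E(\tau)\varphi\quad\mbox{on }\Xi\quad\forall\ \tau=0,\ldots,\tau_i+1\,.
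\end{equation}
For $\tau\ge\tau_i-D-1$, the choice of $\tau_i$ gives $E(\tau)\Phi<\omega$, so (a) applies. From $\tau=\tau_i-D$ on, therefore, $U-\lambda_i$ lies in $[-1,1]$ at the old sites and obeys the old rules. Up to $\tau=\tau_i$, its values at $-z$ and $z$ are at most $-K$ and at least $K$, respectively. By (C1), the state at $\tau=\tau_i+1$ is $\lambda_i+U^*$, as claimed.

{\em Step 3: Rules at $\pm z$.} Let the values at $\pm z'$ vanish. By (\ref{h1}), the field at the new site $-z$ is $H(t)=\frac12\bigl(U^-(t)+\theta'U_1(t)\bigr)$.
\begin{itemize}
\item In the first step, $U^-$ rises and $U_1$ stays fixed, so $H$ increases strictly.
\item During a round, $H$ is non-decreasing, and it increases strictly in the last step, by (C2).
\item In a step $\tau\to\tau+1$ with $0\le\tau\le\tau_i$, $U^-$ rises by at least $(1-q)\Delta_iq^\tau$. By (\ref{track}), $U_1$ changes by at most $4\Lambda\Phi\Delta_iq^\tau$. So $H$ increases strictly, by (\ref{small}).
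\end{itemize}
Hence $H$ is non-decreasing on $\{0,\ldots,T'-1\}$, and $H(t-1)<H(t)$ whenever $t\ge1$ and $U^-(t)<U^-(t+1)$. It follows that the rule
$$
G^-(h)=\max\bigl(\{U^-(0)\}\cup\{U^-(t+1):t<T',\ H(t)\le h\}\bigr)
$$
satisfies $G^-(H(t))=U^-(t+1)$ for all $t<T'$. It has $O(N\log R_1)$ values, all of modulus at most $R_2$. Define $G^+$ at $z$ symmetrically. With these rules, the system on $\Xi'$ follows the schedule by itself, and (C2) holds with $T'$.

{\em Step 4: Resetting.} Let all sites of $\Xi'$ start in $[-R_2,R_2]$. Keep the value at $-z'$ at most $-K(\Xi')R_2$, and the value at $z'$ at least $K(\Xi')R_2$. By (\ref{h1}), the field at $-z$ is then always below $-R_2\le H(0)$, and symmetrically at $z$. So $U^\pm=\lambda_1(\pm z)\pm K$ from the first step on. By (b), $\tau$ steps later $|U-\lambda_1|\le\max\{2R_2q^\tau,K\}\varphi$ on $\Xi$. After $O(\log R_2)$ steps this bound equals $K\varphi<\omega$. By (a) and (C1), after another $D+1$ steps the system is in its state of time $0$ from Step 2, and it remains there.

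Dividing all values by $R_2$, and rescaling the rules accordingly, gives the required clock.
\end{proof}

The next lemma supplies about $S^2$ affine functions that take only $S$ values at each site. For $0<c<1$ write $z(c)=(1+c)/(1-c)$.

\begin{lem}\label{lemL}
Let $\delta>0$, and let $m\ge2$ and $1/\rho\ge8m$ be integers. Assume that $\Xi$ has ends $\pm z(4m\rho)$. Assume also that each site has the form $\pm z(f(\rho))$, where $f$ is an odd polynomial with non-negative integer coefficients and $1+f(1)\le m^\delta$.Then for every $H\in\N$ there are $N=m^{2H}$ affine functions that satisfy {\rm(i)} and {\rm(ii)} of Lemma \ref{lemE}, with $\Lambda=(2m\rho)^{-1}$, $S\le CN^{(1+\delta)/2}$, and $\log R\le C\log N$. Here $C$ does not depend on $H$.
\end{lem}

\begin{proof}
List the strings $(d_1,\ldots,d_{2H})\in\{0,\ldots,m-1\}^{2H}$ lexicographically. With each one associate
$$
X=\sum_{i\ \rm even}d_i\rho^i\,,\qquad Y=\sum_{i\ \rm odd}d_i\rho^i\,,\qquad
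\lambda(\xi)=\frac{X-Y}2-\frac{X+Y}2\,\xi\,.
$$
Then
$$
\lambda\bigl(-z(c)\bigr)=\frac{X+cY}{1-c}\,,\qquad\lambda\bigl(z(c)\bigr)=-\frac{Y+cX}{1-c}\,.
$$
From one string to the next, some $d_i$ rises by $1$, and all later digits drop from $m-1$ to $0$. If $i$ is even, then $\frac78\rho^i\le\Delta X\le\rho^i$ and $-m\rho^{i+1}\le\Delta Y\le0$. If $i$ is odd, the same holds with $X$ and $Y$ exchanged. For $c=4m\rho\le\frac12$, therefore, both $\Delta X+c\Delta Y$ and $\Delta Y+c\Delta X$ lie in $[\frac12c\rho^i,\rho^i]$. This gives the ratio $\Lambda=2/c$ in (i), with increments at least $\rho^{2H+1}$.

At a site, $X+f(\rho)Y$ is a combination of at most $H+\deg f$ even powers of $\rho$, with integer coefficients between $0$ and $(m-1)(1+f(1))$. So it takes at most $m^{(1+\delta)(H+\deg f)}$ values, all of them integer multiples of $\rho^{2H+\deg f}$. The same is true for $Y+f(\rho)X$, with odd powers. Multiplying all $\lambda$ by $\rho^{-2H-e}$, where $e$ is the largest degree of any $f$, completes the proof.
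\end{proof}

\begin{theorem}\label{thmW}
Let $b\in\N$, $k\ge4b+3$, and $\gamma<2-2^{1-b}$. Then $L_k(n)\ge n^\gamma$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Fix $0<\delta<1$. Choose integers $m_1,\ldots,m_{b+1}$ with $m_1^\delta\ge2$ and $m_{r+1}^\delta\ge4m_r+2$, and let $\rho=(8m_{b+1})^{-1}$. Put $\Xi_0=\{\pm z(\rho),\pm z(4m_1\rho)\}$. For $r=1,\ldots,b$ in turn, put
$$
\Xi_{r-1}'=\Xi_{r-1}\cup\{\pm z(4m_r\rho+\rho^{g_r})\}\,,\qquad
\Xi_r=\Xi_{r-1}'\cup\{\pm z(4m_{r+1}\rho)\}\,.
$$
Here the odd integer $g_r\ge3$ is so large that (\ref{small}) holds for $\Xi_{r-1}\subset\Xi_{r-1}'$ and $\Lambda=(2m_r\rho)^{-1}$. Each $\Xi_{r-1}$ satisfies the assumptions of Lemma \ref{lemL} with $m=m_r$. All these choices depend only on $b$ and $\delta$, and so do the constants implied below.

Let $\nu\ge2$ be an integer, and let $N_r$ be the least power of $m_r^2$ with $N_r\ge\nu^{2^r}$. Start with the $(2,1,1)$-clock on $\Xi_0$. Given a clock on $\Xi_{r-1}$, apply Lemma \ref{lemE} with the $N_r$ functions from Lemma \ref{lemL} to get a clock on $\Xi_{r-1}'$. Then apply Lemma \ref{lemE} again, with $N=1$ and $\lambda_1=0$, to get a $(V_r,D_r,T_r)$-clock on $\Xi_r$. Inductively, $D_r=O(\log\nu)$, $T_r\ge N_rT_{r-1}$, and
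$$
V_r=O\bigl(N_r^{(1+\delta)/2}V_{r-1}+N_r\log\nu\bigr)=O\bigl(\nu^{2^r(1+\delta)}\bigr)\,.
$$
The set $\Xi_b$ has $4b+4$ elements. By (\ref{clock}), there is a constant $C$ with
$$
L_{4b+3}\bigl(\lceil C\nu^{2^b(1+\delta)}\rceil\bigr)\ge\nu^{2^{b+1}-2}-1\quad\forall\ \nu\ge2\,.
$$
Since $L_k(n)$ is non-decreasing in $k$ and $n$, and $\delta$ can be taken arbitrarily small, the claim follows.
\end{proof}

\section{Sharpness of the exponent}\label{secS}

In this section, (\ref{cut}) and (\ref{cen}) are solved recursively for a given measure, as in \cite{BX}, but without regard to $p_0=0$ and $p_k=n$. The solutions serve as comparison sequences.

\begin{prp}\label{prpS}
$L_k(n)\le2kn(n+1)$ for all $k,n\in\N$.
\end{prp}

\begin{proof}
Let $X$ be the finite set of the initial centres and all $M(l,r)$, and let $\Gamma$ be the countable additive group it generates. Given $1\le i_0\le n$ and $y_0\notin\Gamma$ with $y_0<a_{i_0}$, define
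\begin{align*}
y_m&=2a_{i_{m-1}}-y_{m-1}\,,&i_m&=\min\{r\ge i_{m-1}:M(i_{m-1}-1,r)>y_m\}&&(m\ge1)\,,\\
y_{m-1}&=2a_{i_{m-1}}-y_m\,,&i_{m-1}&=\max\{l\le i_m:M(l-1,i_m)<y_m\}&&(m\le0)\,.
\end{align*}
An empty minimum is $n+1$, and is followed by $(i,y)=(n+1,+\infty)$ for all larger indices. An empty maximum is $0$, and is preceded by $(i,y)=(0,-\infty)$ for all smaller indices. Then $y_m\notin\Gamma$ and $y_m\le a_{i_m}\le y_{m+1}$ for all $m\in\mathbb Z$.

At level $m$, call a cut $p$ {\em high} if $p\ge i_m$, and a centre $x$ high if $x>y_m$; otherwise call them {\em low}. By the monotonicity of $M$, if $l$ at level $m-1$ and $r>l$ at level $m$ are both high, or both low, then so is $M(l,r)$ at level $m$. Likewise, if $x_j$ at level $m$ and $x_{j+1}$ at level $m+1$ are both high, or both low, then so is the cut (\ref{cut}) at level $m$. Count the transitions from high to low by
$$
Z=\sum\nolimits_j\sum\nolimits_m\bigl(\one[p_{j-1}\ge i_{m-1},\ x_j<y_m]+\one[x_j>y_m,\ p_j<i_m]\bigr)\,.
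$$
By the two properties just stated, updating a cut or a centre does not increase the sum of the two terms that involve it at any given level. Deleting an empty cluster only removes terms. So $Z$ never increases. When the cuts are first computed, $a_{p_{j-1}}<x_j<a_{p_j+1}$. Since the $y_m$ and $a_{i_m}$ interlace, each of the two indicators then equals $1$ for at most one $m$, and $Z\le2k$.

Fix $\varepsilon\notin\Gamma$, positive and smaller than all gaps in $X$. Suppose a centre moves up to $M(l,r)$, its cuts being $l$ and $r$. For $(i_0,y_0)=(r,M(l,r)-\varepsilon)$ one has $i_{-1}\le l$. Both cuts are high, at levels $-1$ and $0$, while the centre turns from low to high at level $0$. Hence this $Z$ drops.

Suppose instead that the centre moves down to $M(l,r)$. Take $i_0=l+1$, and $y_0$ such that $y_1=M(l,r)+\varepsilon$. Then $i_1>r$. Both cuts are low, at levels $0$ and $1$, while the centre turns from high to low at level $1$. Again $Z$ drops.

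Every move of a centre thus lowers one of at most $n(n+1)$ non-negative integers, each of which is non-increasing and initially at most $2k$.
\end{proof}

Together with Theorem \ref{thmW}, this identifies the exponent.

\begin{cor}\label{corS}
The growth exponent of Lloyd's method on the line tends to $2$:
$$
\lim_{k\to\infty}\liminf_{n\to\infty}\frac{\log L_k(n)}{\log n}=\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\log L_k(n)}{\log n}=2\,.
$$
Moreover, $L_{k_n}(n)=n^{2+o(1)}$ whenever $k_n\to\infty$ and $\log k_n=o(\log n)$.
\end{cor}

\section{Conclusion}\label{secC}

On the line, the worst-case length of Lloyd's method for weighted data is linear in $n$ for two to four centres, of order $n^{3/2}$ for five, and arbitrarily close to quadratic for a sufficiently large fixed number. In particular, no bound of the form $C_kn^\gamma$ with $\gamma<2$ holds for all $k$. With equal weights, quadratic length occurs when $k$ is proportional to $n$.

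Three questions are not settled here. First, the exact exponent is unknown for each fixed $k\ge6$. Second, if $k$ is proportional to $n$, the bounds above leave a gap between $n^2$ and $n^3$. Closing it from below might be possible by using a clock from Section \ref{secW} as the bottleneck in Section \ref{secU}. Third, the examples in Section \ref{secW} need very unequal weights, and replacing these by repeated points destroys the bounds. Whether $L_k^{\sf u}(n)$ is superlinear for some fixed $k$ therefore remains open.

\end{document}
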